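\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\Lie}{\mathcal L}

\begin{document}

\title{On the complete list of Hamiltonian descriptions of the nonholonomic Suslov problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all invariant bivectors of class $C^1$ for the Suslov problem whose constraint axis is not a principal axis of inertia. Outside an explicit set of resonances, they are combinations of three known bivectors with coefficients depending on the two classical integrals. The Jacobi identity then reduces to one scalar equation, which gives all rank four brackets together with their Casimir functions. On the Poisson sphere the known cubic pencil is unique up to the choice of the Hamiltonian. At the resonances there are further polynomial brackets of rank four. In neither case does a Hamiltonian description extend smoothly to zero angular velocity. We also treat the free gyrostat and tensor invariants of arbitrary type.
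\end{abstract}

\section{Introduction}

The Suslov problem \cite{sus02} concerns a rigid body that rotates about a fixed point while its angular velocity stays orthogonal to an axis fixed in the body. In a suitable body frame $\omega=(\omega_1,\omega_2,0)$ and $I_{12}=0$. The equations of motion
\begin{equation}\label{ep}
\begin{gathered}
\dot\gamma=\gamma\times\omega\,,\qquad I_{11}\dot\omega_1=-(D+\kappa)\,\omega_2\,,\qquad I_{22}\dot\omega_2=(D+\kappa)\,\omega_1\,,\\
D=I_{13}\omega_1+I_{23}\omega_2\,,\qquad I_{11}>0\,,\quad I_{22}>0\,,
\end{gathered}
\end{equation}
define a vector field $X$ on $\mathbb R^5$, which is tangent to the physical phase space $\mathcal P=\{|\gamma|=1\}$. The classical problem corresponds to $\kappa=0$. For the free gyrostat \cite{mac22}, $\kappa$ is the component of the gyrostatic momentum along the constraint axis. Unless stated otherwise, we assume that $(I_{13},I_{23})\neq(0,0)$.

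A tensor field $T$ is invariant if
\begin{equation}\label{inv}
\Lie_XT=0\,,
\end{equation}
see the review \cite{koz19}. By a Hamiltonian description we mean a Poisson bivector $P$ of class $C^1$ and a function $H$ of class $C^2$ such that $X=PdH$. Both $P$ and $H$ are then invariant. Our convention is $(A\wedge B)df=B(f)A-A(f)B$.

Tsiganov \cite{ts25} solved (\ref{inv}) for $\kappa=0$ and a generic inertia tensor among bivectors with polynomial entries of degree at most three, and found two families of rank four Poisson bivectors. Our aim is to solve (\ref{inv}) with no ansatz and for every inertia tensor, and so to list all Hamiltonian descriptions.

\subsection{Known invariants}

Equations (\ref{ep}) have the first integrals
\[
f_1=I_{11}\omega_1^2+I_{22}\omega_2^2\,,\qquad f_2=|\gamma|^2\,.
\]
Let $Y=\sum\gamma_i\,\partial/\partial\gamma_i$ and $Z=\sum\omega_i\,\partial/\partial\omega_i$. Then $[Y,X]=0$, and $[Z,X]=X$ if $\kappa=0$. The three invariant bivectors of \cite{ts25} are
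\begin{equation}\label{P123}
P_1=\frac12\sum\epsilon_{ijl}\,\gamma_l\,\frac{\partial}{\partial\gamma_i}\wedge\frac{\partial}{\partial\gamma_j}\,,\qquad P_2=X\wedge Y\,,\qquad P_3=X\wedge Z\,.
\end{equation}
The first two remain invariant for $\kappa\neq0$. The rank four Poisson bivectors of \cite{ts25} are
\begin{equation}\label{Pab}
P_a=(c_2f_2+c_3)P_1+c_5P_3\,,\qquad P_b=c_1f_1P_1+2c_5P_2+c_5P_3\,.
\end{equation}
Poisson bivectors of the form $X\wedge W$ go back to Lie and Hojman \cite{hoj96}. They were applied to nonholonomic systems in \cite{bbm16}, where a rank four extension is also given, and to general homogeneous vector fields in \cite{ts26}. These works construct brackets, but do not determine all of them.

Define a complex number $k$, up to sign, by
\begin{equation}\label{k}
k^2=\frac{I_{11}I_{22}(I_{22}-I_{11})}{\bigl(I_{13}\sqrt{I_{22}}+iI_{23}\sqrt{I_{11}}\bigr)^2}\,.
\end{equation}
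We call the inertia tensor \emph{resonant} if $k$ is an odd integer, and then take $k>0$. This means that $I_{13}=0$ and $I_{11}=I_{22}+k^2I_{23}^2/I_{22}$, or that the same holds with the indices $1$ and $2$ exchanged. For such a tensor and $\kappa=0$ there is a third integral
\begin{equation}\label{F}
F=(p(\omega),\gamma)\,,\qquad \dot p=p\times\omega\,,
\end{equation}
where $p$ is a nonzero homogeneous polynomial vector of degree $k$, see \cite{fed09,bkm11} and the summary in \cite{bbm-h}. The integral $|p|^2$ is a multiple of $f_1^k$, so $p\neq0$ for $\omega\neq0$. On the line $D=0$ we have $\dot p=0$, so there $p$ is parallel to $\omega$.

Our main results are Theorems \ref{t1} and \ref{t2}, which give all invariant bivectors and all Poisson bivectors among them. Theorem \ref{t3} shows that a singularity at $\omega=0$, such as that of the Hamiltonian $\ln f_1$ in \cite{ts25}, is unavoidable on $\mathcal P$. Theorem \ref{t4} covers tensors of all types. The proofs rest on the fact that a trajectory is asymptotic to a steady rotation at each end, and that a regular invariant must be symmetric about both limit axes.

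\section{Vertical invariants}

Put $\Delta=I_{13}^2I_{22}+I_{23}^2I_{11}$ and
\[
u=\frac{I_{13}}{I_{11}}\,\omega_2-\frac{I_{23}}{I_{22}}\,\omega_1\,,\qquad v=\frac{D}{\sqrt{I_{11}I_{22}}}\,,\qquad \ell=\frac{\kappa}{\sqrt{I_{11}I_{22}}}\,,\qquad z=v+\ell\,.
\]
Then $\omega=ua+vb$ with the linearly independent vectors
\[
a=\frac{I_{11}I_{22}}{\Delta}\,(-I_{23},I_{13},0)\,,\qquad b=\frac{\sqrt{I_{11}I_{22}}}{\Delta}\,(I_{13}I_{22},I_{23}I_{11},0)\,,
\]
and (\ref{k}) becomes
\begin{equation}\label{kab}
k^2=|b|^2-|a|^2+2i(a,b)\,.
\end{equation}
The Euler equations read $\dot u=zv$, $\dot v=-zu$. In the polar coordinates $u=r\sin\theta$, $v=r\cos\theta$ we have $r^2=\Delta f_1/(I_{11}I_{22})^2$ and
\begin{equation}\label{X}
X=z\,\partial_\theta+R_\omega\,,\qquad\mbox{where}\qquad R_\xi=\sum_i(\gamma\times\xi)_i\,\frac{\partial}{\partial\gamma_i}\,.
\end{equation}
We work on the domain
\[
M=\{r>|\ell|,\ \gamma\neq0\}\,,\qquad\mbox{with}\qquad \Sigma=M\cap\{z=0\}\,,\qquad \lambda=\sqrt{r^2-\ell^2}\,.
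\]
For $\kappa=0$ this excludes only $\omega=0$ and $\gamma=0$.

Each circle $r=\mathrm{const}>|\ell|$ contains two equilibria $\omega^\pm=\pm\lambda a-\ell b$ and two arcs running from $\omega^-$ to $\omega^+$. Each arc crosses the section $u=0$ once, and we count time from this crossing. Since $\dot z=-uz$, the convergence to $\omega^\pm$ is exponential, and near any point of $\Sigma$
\begin{equation}\label{log}
|t|\leq \mathrm{const}\,\bigl(1+\bigl|\ln|z|\bigr|\bigr)\,.
\end{equation}
On $\Sigma$ the flow is a rotation of $\gamma$ about $\omega$ with period $2\pi/|\omega|$.

\subsection{Limit axes}

Fix an arc. Let $G(t)\in SO(3)$ be the fundamental matrix of the Poisson equation along it, with $G(0)=1$. Let $O_\pm(t)$ be the corresponding matrices for the constant velocities $\omega^\pm$. The derivative of $O_\pm^{-1}G$ is $O(|\omega-\omega^\pm|)$, so the limits
\[
G_\pm=\lim_{t\to\pm\infty}O_\pm(t)^{-1}G(t)
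\]
exist. The vectors $n_\pm=G_\pm^{-1}\omega^\pm$ are the axes in space of the two limit rotations.

For $\kappa=0$ and $I_{13}=0$ the angle between these axes was computed by a monodromy argument in \cite{fed09}. We need it for all inertia tensors. The facts on Fuchsian systems used below can be found in \cite[Chapter 4]{cl55}.

\begin{prop}\label{p1}
Let $\kappa=0$ and $\mu=|a|$. On every arc the angle $\delta$ between $n_+$ and $-n_-$ satisfies
\begin{equation}\label{angle}
\cos^2\frac{\delta}{2}=\left(\frac{\mathrm{Re}\cos(\pi k/2)}{\cosh(\pi\mu/2)}\right)^2+\left(\frac{\mathrm{Im}\cos(\pi k/2)}{\sinh(\pi\mu/2)}\right)^2<1\,.
\end{equation}
Hence $n_+$ and $n_-$ are parallel if and only if the inertia tensor is resonant.

If $\kappa\neq0$ and the inertia tensor is non-resonant, the axes on the arc $z>0$ are non-parallel except for isolated values of $r$.
\end{prop}

\begin{proof}
Let $\kappa=0$. On each arc $w=u/v$ runs over the real line, and $\dot w=v(1+w^2)$. Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices. The Poisson equation lifts to $SU(2)$ as the Fuchsian system
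\[
\frac{d\Psi}{dw}=\frac i2\,\frac{(aw+b,\sigma)}{1+w^2}\,\Psi\,.
\]
After a constant rotation we may assume that $(a,\sigma)=\mu\sigma_3$. The exponents at infinity differ by $i\mu\notin\mathbb Z$. So there is a solution $\Phi(w)\,w^{i\mu\sigma_3/2}$ with $\Phi$ holomorphic for $|w|>1$ and $\Phi(\infty)=1$.

Let $\Psi_\pm$ be the solutions on the real line that equal $\Phi(w)|w|^{i\mu\sigma_3/2}$ for $\pm w>1$. They lie in $SU(2)$, so $\Psi_-=\Psi_+K$ with a constant $K\in SU(2)$. Put $s=K_{11}$. The matrix $\Psi_+^{-1}\sigma_3\Psi_+$ represents the direction of $a$ in space. Its limits at $w=\pm\infty$ are $\sigma_3$ and $K\sigma_3K^{-1}$. Therefore $\cos\delta=2|s|^2-1$.

Continue $\Psi_-$ along the real axis from $-2$ to $2$, and then back along the upper semicircle. The result is $\Psi_-e^{-\pi\mu\sigma_3/2}K$. This loop encloses only the pole $w=i$. The residue there is $(b+ia,\sigma)/4$, with eigenvalues $\pm k/4$ by (\ref{kab}). Taking the trace of the monodromy matrix we get
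\[
e^{-\pi\mu/2}s+e^{\pi\mu/2}\bar s=2\cos(\pi k/2)\,,
\]
which gives the equality in (\ref{angle}).

Write $k=k_1+ik_2$. By (\ref{kab}), $|k|^4=(|a|^2+|b|^2)^2-4|a\times b|^2$, so
\[
2k_2^2=|k|^2-\mathrm{Re}\,k^2<2\mu^2\,.
\]
The sum in (\ref{angle}) equals
\[
\cos^2\frac{\pi k_1}{2}\,\frac{\cosh^2(\pi k_2/2)}{\cosh^2(\pi\mu/2)}+\sin^2\frac{\pi k_1}{2}\,\frac{\sinh^2(\pi k_2/2)}{\sinh^2(\pi\mu/2)}\,,
\]
and is therefore less than one. Thus $\delta\neq0$, and $\delta=\pi$ exactly when $\cos(\pi k/2)=0$.

For arbitrary $\kappa$ put $\varepsilon=\ell/r\in(-1,1)$. On the arc $z>0$ the Poisson equation is
\begin{equation}\label{theta}
(\cos\theta+\varepsilon)\,\frac{d\gamma}{d\theta}=\gamma\times(a\sin\theta+b\cos\theta)\,,\qquad |\theta|<\arccos(-\varepsilon)\,.
\end{equation}
Each end is a Fuchsian point with one zero and two nonzero imaginary exponents. The holomorphic solution that equals $\omega^\pm/r$ at this end is given by a Frobenius series and depends analytically on $\varepsilon$. Its value at $\theta=0$ is $n_\pm/r$. So $r^{-2}\,n_+\times n_-$ is analytic in $\varepsilon$. In the non-resonant case it is nonzero at $\varepsilon=0$, and its zeros are isolated.
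\end{proof}

\subsection{Regularity and symmetry}

A \emph{vertical} tensor is a tensor field in the variables $\gamma$ that depends on $\omega$ as a parameter. Functions are included. The flow $\varphi_t$ of $X$ maps the fibres $\omega=\mathrm{const}$ to one another by rotations. Hence it acts on vertical tensors and preserves their Euclidean norm.

\begin{lemma}\label{l1}
Let $S$ be a vertical tensor on $M\setminus\Sigma$. Suppose that $|S|$ grows at most polynomially in $t$, uniformly on trajectories that start in any compact subset of the section $u=0$. If $z^mS$ extends to a $C^m$ field on $M$, then $S$ extends continuously to $M$.
\end{lemma}

\begin{proof}
By (\ref{log}), $z^jS$ tends to zero at $\Sigma$ for every $j\geq1$. A $C^j$ field vanishing on $\Sigma$ is the product of $z$ and a $C^{j-1}$ field. Apply this for $j=m,m-1,\ldots,1$.
\end{proof}

\begin{lemma}\label{l2}
Let $S$ be a continuous invariant vertical tensor on $M$. In the non-resonant case $S$ is $SO(3)$-invariant on each fibre and depends on $\omega$ only through $f_1$. In the resonant case with $\kappa=0$ it is invariant under rotations about $p(\omega)$.
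\end{lemma}

\begin{proof}
Let $S_\omega$ be the restriction of $S$ to a fibre. Along an arc $S_{\omega(t)}=G(t)_*S_{\omega(0)}$. Let $t\to\pm\infty$ through multiples of the period of $O_\pm$. By continuity,
\begin{equation}\label{lim}
S_{\omega^\pm}=(G_\pm)_*S_{\omega(0)}\,.
\end{equation}
The tensor $S_{\omega^\pm}$ is invariant under rotations about $\omega^\pm$. Hence $S_{\omega(0)}$ is invariant under rotations about both $n_+$ and $n_-$.

Rotations about two non-parallel axes generate $SO(3)$. So if the axes are non-parallel on one arc, then $S_{\omega^+}$ is $SO(3)$-invariant, and (\ref{lim}) on both arcs gives $S_\omega=S_{\omega^+}$ on the whole circle. In the non-resonant case Proposition \ref{p1} gives this on a dense set of circles, and continuity gives it on all circles.

In the resonant case $p(\omega(t))=G(t)p(\omega(0))$ and $p(\omega^+)$ is parallel to $\omega^+$. Thus $p(\omega(0))$ is parallel to $n_+$, and the claim follows.
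\end{proof}

The value at $\gamma$ of an $SO(3)$-invariant tensor is fixed by rotations about $\gamma$. So in the non-resonant case the continuous invariant functions, vertical vector fields and vertical bivectors are
\begin{equation}\label{vert}
c(f_1,f_2)\,,\qquad \beta(f_1,f_2)\,Y\,,\qquad \alpha(f_1,f_2)\,P_1\,.
\end{equation}
In the resonant case with $\kappa=0$ the invariant fields
\begin{equation}\label{frame}
Y\,,\qquad N=\sum_ip_i\,\frac{\partial}{\partial\gamma_i}\,,\qquad R_p
\end{equation}
form a vertical frame wherever $\gamma\times p\neq0$. By Lemma \ref{l2} and (\ref{lim}), the components of a continuous invariant vertical tensor in this frame are functions of $f_1$, $f_2$ and $F$.

\section{Rank four invariant Poisson bivectors}

In this section either $\kappa=0$ and the inertia tensor is arbitrary, or $\kappa\neq0$ and it is non-resonant.

\subsection{Solution of the invariance equation}

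\begin{theorem}\label{t1}
A bivector $T$ of class $C^1$ on $M$ is invariant if and only if
\begin{equation}\label{T}
T=X\wedge W+B\,,\qquad W=cZ+U\,,
\end{equation}
where the function $c$, the vertical vector field $U$ and the vertical bivector $B$ are continuous and invariant, and $c=0$ if $\kappa\neq0$. In the non-resonant case this means that
\begin{equation}\label{Tn}
T=\alpha(f_1,f_2)\,P_1+\beta(f_1,f_2)\,P_2+c(f_1,f_2)\,P_3\,.
\end{equation}
The bivector (\ref{Tn}) is polynomial if and only if $\alpha$, $\beta$ and $c$ are polynomials in $f_1,f_2$.
\end{theorem}

\begin{proof}
Sufficiency follows from $[Z,X]=X$ at $\kappa=0$. To prove necessity we use the field
\[
\tilde Z=\rho\,(u\,\partial_u+z\,\partial_v)\,,\qquad \rho=\frac{\lambda^2}{u^2+vz}\,.
\]
It is smooth on $M$, because $u^2+vz=r^2+\ell v>0$. It satisfies $\tilde Z(\lambda)=\lambda$ and $\tilde Z(z)=\rho z$, and $\rho=1$ on $\Sigma$. For $\kappa=0$ it equals $Z$.

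The commutator $[\tilde Z,z\partial_\theta]$ annihilates $\lambda$ and is divisible by $z$. So it equals $\eta z\partial_\theta$ with a smooth function $\eta$. Applying it to $z$ gives $\eta u=\rho u+z\,\partial_\theta\rho$. Together with $[\tilde Z,R_\omega]=R_{\rho(ua+zb)}$ this yields
\[
[\tilde Z,X]=\eta X+Q\,,\qquad \eta|_\Sigma=1\,,\qquad Q|_\Sigma=\ell R_b\,,
\]
where $Q$ is smooth and vertical. For $\kappa=0$ we have $\eta=1$ and $Q=0$ everywhere.

Off $\Sigma$ the fields $X$, $\tilde Z$, $\partial/\partial\gamma_i$ form a frame, so
\[
T=c\,X\wedge\tilde Z+X\wedge U+\tilde Z\wedge V+B
\]
with vertical $U$, $V$ and $B$. Equation (\ref{inv}) is equivalent to
\begin{equation}\label{sys}
X(c)=0\,,\qquad [X,V]=0\,,\qquad [X,U]=cQ+\eta V\,,\qquad \Lie_XB=Q\wedge V\,.
\end{equation}
In the frame $\partial_\theta$, $\tilde Z$, $\partial/\partial\gamma_i$, which is regular on all of $M$,
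\[
T=zc\,\partial_\theta\wedge\tilde Z+\partial_\theta\wedge zU+\tilde Z\wedge(V-cR_\omega)+(R_\omega\wedge U+B)\,.
\]
Therefore $zc$, $zU$, $V-cR_\omega$ and $R_\omega\wedge U+B$ are $C^1$ on $M$. By (\ref{sys}), $c$ and $|V|$ are constant along trajectories and $|U|$ grows at most linearly. Lemma \ref{l1} shows that $c$ and $U$ are continuous on $M$. Then so are $V$ and $B$.

The third equation in (\ref{sys}) has the integrated form
\[
\varphi_t^*U-U=\int_0^t\varphi_\tau^*(cQ+\eta V)\,d\tau\,,
\]
which by continuity also holds on $\Sigma$. On a fibre in $\Sigma$ take $t=2\pi/|\omega|$. The left-hand side vanishes. Since $c$ and $V$ are invariant, averaging over the rotations about $\omega$ gives
\begin{equation}\label{av}
V+c\,\ell\,\frac{(b,\omega)}{|\omega|^2}\,R_\omega=0\qquad\mbox{on }\Sigma\,.
\end{equation}
If $\kappa=0$, then $V=0$ on $\Sigma$. If $\kappa\neq0$, then $V$ is a multiple of $Y$ by (\ref{vert}), while $R_\omega$ is orthogonal to $Y$. So the two terms in (\ref{av}) vanish separately. The number $(b,\omega^+)=\lambda(a,b)-\ell|b|^2$ is zero for at most one $\lambda$, and hence $c=0$ on the attracting part of $\Sigma$.

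Every trajectory off $\Sigma$ approaches this part. Thus $V=0$ on $M$, and $c=0$ on $M$ if $\kappa\neq0$. Now (\ref{sys}) says that $U$ and $B$ are invariant. This proves (\ref{T}), and (\ref{Tn}) follows from (\ref{vert}).

Let $A_u$ and $A_v$ be the vertical parts of $Tdu$ and $Tdv$. From (\ref{T}),
\begin{equation}\label{comp}
T^{uv}=c\,vr^2\,,\qquad A_u=cuR_\omega-zvU\,,\qquad A_v=cvR_\omega+zuU\,.
\end{equation}
Suppose that $T$ is polynomial and $U=\beta Y$. Then $cvr^2$ and $\gamma\times A_u=cu\,\gamma\times(\gamma\times\omega)$ are polynomial. Neither $v$ nor $u^2+v^2$ divides all components of $u\,\gamma\times(\gamma\times\omega)$, so $c$ is a polynomial. Next, $zv\beta\gamma$ and $zu\beta\gamma$ are polynomial, and hence so is $z\beta$. Since $\beta$ is continuous at $\Sigma$, it is a polynomial. Finally $\alpha P_1$ is polynomial, and so is $\alpha$. A polynomial that depends only on $u^2+v^2$ and $|\gamma|^2$ is a polynomial in these two quantities.
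\end{proof}

The class $C^1$ cannot be replaced by the class of locally Lipschitz bivectors. Indeed, take $\kappa=0$ and a non-resonant inertia tensor, and put $m_\pm(\omega(t))=G(t)n_\pm$ on each arc. The bivector
\[
T=(X-R_{m_+})\wedge R_{m_+-m_-}=(X-R_{m_-})\wedge R_{m_+-m_-}
\]
is preserved by the flow and is not of the form (\ref{Tn}). Near the attracting part of $\Sigma$ we have $(m_+,\sigma)=r\mu\,\Phi\sigma_3\Phi^{-1}$. So $X-R_{m_+}$ is analytic there and vanishes at $v=0$. The second factor is bounded, and its derivatives are $O(1/|v|)$ by (\ref{theta}). Hence $T$, extended by zero, is Lipschitz there. Near the repelling part the same argument applies to the second expression for $T$.

\subsection{Poisson brackets and Casimir functions}

\begin{theorem}\label{t2}
An invariant $C^1$ bivector (\ref{T}) is Poisson if and only if
\begin{equation}\label{jac}
[\![B,B]\!]=0\qquad\mbox{and}\qquad \Lie_WB=0
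\end{equation}
off $\Sigma$. It satisfies $X=TdH$ if and only if $H$ is a first integral with $BdH=0$ and $W(H)=1$.

In the non-resonant case (\ref{jac}) is the single equation
\begin{equation}\label{jacn}
2cf_1\frac{\partial\alpha}{\partial f_1}+2\beta f_2\frac{\partial\alpha}{\partial f_2}=\alpha\beta\,.
\end{equation}
Equivalently, $T$ is Poisson if and only if $C=\alpha/|\gamma|$ is its Casimir function. Its rank is four exactly where $\alpha\neq0$, $W\neq0$ and $z\neq0$.
\end{theorem}

\begin{proof}
Since $[W,X]=cX$, the bivector $X\wedge W$ is Poisson. As $\Lie_XB=0$, the Leibniz rule for the Schouten bracket gives
\[
[\![T,T]\!]=[\![B,B]\!]\pm2X\wedge\Lie_WB\,,
\]
with the sign depending on the convention. The trivector $[\![B,B]\!]$ is vertical, and $\Lie_WB$ is a sum of a vertical bivector and a term $Z\wedge(\mbox{vertical field})$, the latter being absent if $\kappa\neq0$. Off $\Sigma$ the field $X$ is independent of all these directions, which gives (\ref{jac}). If $X=TdH$, then $X(H)=0$. For any first integral $TdH=W(H)X+BdH$, and the second claim follows.

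For $B=\alpha P_1$ the first condition in (\ref{jac}) holds, because $\alpha$ is a Casimir function of $P_1$. We have $\Lie_ZP_1=0$, $\Lie_YP_1=-P_1$ and $P_1dc=P_1d\beta=0$. Hence $\Lie_WB=(W(\alpha)-\alpha\beta)P_1$, which gives (\ref{jacn}). This equation says that $W(C)=0$, and $TdC=W(C)X$. The rank is read off from $T\wedge T=2\alpha\,X\wedge W\wedge P_1$.
\end{proof}

Let $\kappa=0$ in the non-resonant case. On functions of $f_1,f_2$ the field $W$ acts as an arbitrary vector field in the quadrant $f_1,f_2>0$. So any two smooth functions $C,H$ with nonvanishing Jacobian in this quadrant determine $W$ by $W(C)=0$, $W(H)=1$. They give the Hamiltonian description
\[
X=PdH\,,\qquad P=|\gamma|\,C\,P_1+X\wedge W\,,\qquad PdC=0\,.
\]

The polynomial Poisson bivectors of all degrees are equally explicit. If $\alpha=0$, then $\beta$ and $c$ are arbitrary. For any nonzero polynomial $\alpha(f_1,f_2)$, equation (\ref{jacn}) gives
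\begin{equation}\label{poly}
(c,\beta)=\frac hd\left(\alpha-2f_2\frac{\partial\alpha}{\partial f_2}\,,\ 2f_1\frac{\partial\alpha}{\partial f_1}\right),
\end{equation}
where $d$ is the greatest common divisor of the two entries and $h(f_1,f_2)$ is any polynomial. Each such bivector has the rational Casimir function $\alpha^2/f_2$.

The cubic rank four members of (\ref{poly}) are the bivectors (\ref{Pab}). In particular, $P_b$ has the Casimir function $f_1^2/f_2$, which corrects a sign in the expression $\ln f_1^2+\ln f_2$ printed in \cite{ts25}. A simple member of higher degree is
\[
P=(1+f_1)(P_1+P_3)+2f_1P_2\,,\qquad H=\frac12\ln\frac{f_1}{1+f_1}\,.
\]

\subsection{Hamiltonization on the Poisson sphere}

An invariant bivector on $\mathcal P\cap M$ extends to $M$ by the dilations of $\gamma$, which commute with the flow. The extension is tangent to the spheres $|\gamma|=\mathrm{const}$, so Theorems \ref{t1} and \ref{t2} apply to it.

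\begin{cor}\label{c1}
Let $\kappa=0$ and let the inertia tensor be non-resonant. The Hamiltonian descriptions of $X$ on $\mathcal P\setminus\{\omega=0\}$ are exactly
\[
P=\alpha P_1+\frac{P_3}{2f_1h'(f_1)}\,,\qquad H=h(f_1)\,,\qquad \alpha\in\mathbb R\,,\quad h'\neq0\,.
\]
\end{cor}

\begin{proof}
Tangency means $Pdf_2=2\beta f_2X=0$, so $\beta=0$. By Lemma \ref{l2}, $H=h(f_1)$. The condition $W(H)=1$ reads $2cf_1h'=1$. Then $c\neq0$, and (\ref{jacn}) forces $\alpha$ to be constant on $\mathcal P$.
\end{proof}

The choice $h=\ln f_1$ gives the pencil $P_a$. In this sense the bracket of \cite{ts25} is unique. Its Hamiltonian is singular at $\omega=0$, while for $h=f_1$ the bivector is singular there. The next theorem shows that some singularity is unavoidable, in the resonant case as well.

\begin{theorem}\label{t3}
Let $\kappa=0$ and let the inertia tensor be arbitrary. The field $X$ has a Hamiltonian description of class $C^\infty$ on a neighbourhood of the sphere $\omega=0$ in $\mathcal P$ if and only if $I_{13}=I_{23}=0$.
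\end{theorem}

\begin{proof}
If $I_{13}=I_{23}=0$, then $X=P_1dH$ with $H=-(\gamma,\omega)$.

Suppose that $(I_{13},I_{23})\neq(0,0)$ and $X=PdH$. Expand $P$ and $H$ in Taylor series in $\omega$:
\[
P\sim\sum_{n\geq-2}T_n\,,\qquad H\sim\sum_{j\geq0}H_j\,,\qquad \Lie_ZT_n=nT_n\,,\qquad Z(H_j)=jH_j\,.
\]
All terms are smooth on $\mathcal P$, and they are invariant because $[Z,X]=X$. The function $H_0(\gamma)$ is annihilated by $R_a$ and $R_b$, so it is constant. The part of weight one of the equation $X=PdH$ is therefore
\[
X=T_0\,dH_1+T_{-1}\,dH_2+T_{-2}\,dH_3\,.
\]
The field $X$ is not vertical. So we reach a contradiction if we show that $T_n$ is vertical for $n\leq0$.

Write $T_n$ in the form (\ref{T}), and put $\hat c=r^2c$, $\hat U=r^2U$. By (\ref{comp}),
\[
T_n^{uv}=v\hat c\,,\qquad uA_v-vA_u=v\hat U\,,\qquad r^2A_u=u\hat c\,R_\omega-v^2\hat U\,.
\]
Since $c$ and $U$ are continuous at $v=0$, the first two relations show that $\hat c$ and $\hat U$ are homogeneous polynomials in $u,v$ of degree $n+1$. In particular, they vanish for $n=-2$. The third relation is a polynomial identity, and at $u=i$, $v=1$ it gives
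\begin{equation}\label{cx}
\hat U(i,1)=i\,\hat c(i,1)\,(R_b+iR_a)\,.
\end{equation}
For $n=-1$ the quantities $\hat c$ and $\hat U$ are real and independent of $\omega$. The imaginary part of (\ref{cx}) gives $\hat c=0$, and then $\hat U=0$.

For $n=0$ write $\hat c=uc_1+vc_2$ and $\hat U=uU_1+vU_2$. The imaginary part of (\ref{cx}) is $U_1=c_2R_b-c_1R_a$. Invariance at $v=0$ means that $c_1$ and $U_1$ are invariant under rotations about $a$. Hence so is $c_2R_b$. This field is orthogonal to $b$, and therefore to all images of $b$ under these rotations. So it is parallel to $a$. Being tangent to the sphere, it vanishes where $(a,\gamma)\neq0$, and thus $c_2=0$. The first integral $\hat c=uc_1$ now vanishes on the section $u=0$, and hence everywhere. By (\ref{cx}), $U_1=U_2=0$.
\end{proof}

\section{Special cases of the Euler--Poisson equations}

\subsection{Resonant inertia tensors}

Let $\kappa=0$ and let $k$ be odd. Then $U$ and $B$ in (\ref{T}) are built from the frame (\ref{frame}), and the list (\ref{Tn}) is no longer complete. Here are two kinds of polynomial solutions of (\ref{jac}).

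The invariant vertical bivector $P_F$ with entries $P_F^{ij}=\sum_l\epsilon_{ijl}\,p_l(\omega)$ is constant on each fibre, and so is Poisson. It satisfies $\Lie_ZP_F=kP_F$ and $\Lie_YP_F=-2P_F$. By Theorem \ref{t2},
\[
P=P_F+X\wedge(2Z+kY)\,,\qquad H=\frac14\ln f_1\,,\qquad C=\frac{F^4}{f_1^{3k}}
\]
is a rank four Hamiltonian description with the Casimir function $C$. For $k=1$ and $k=3$ this bracket is cubic, and it does not belong to the families (\ref{Pab}).

Next, $R_p=-P_1dF$. So for any polynomial $e(f_1,f_2,F)$ the field $eR_p$ is Hamiltonian with respect to $P_1$, and preserves it. We obtain the rank four descriptions
\[
P=P_1+X\wedge(Z+eR_p)\,,\qquad H=\frac12\ln f_1\,,\qquad Pdf_2=0\,.
\]
They restrict to $\mathcal P$. Thus the uniqueness in Corollary \ref{c1} fails exactly at the resonances.

\subsection{Formal and informal Hamiltonization of the gyrostat}

For the gyrostat in a potential field, \cite{ts25} reports only rank two bivectors and calls the resulting description formal. For the free gyrostat we can say what is possible.

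\begin{cor}
Let $\kappa\neq0$ and let the inertia tensor be non-resonant.
\begin{enumerate}
\item Every polynomial invariant Poisson bivector on $\mathbb R^5$ has rank at most two.
\item On $\{\gamma\neq0\}$ there is an analytic Hamiltonian description of rank four with a global Casimir function:
\[
P=|\gamma|P_1+X\wedge Y\,,\qquad H=\ln|\gamma|\,,\qquad Pdf_1=0\,.
\]
\item There is no Hamiltonian description on $\mathcal P\cap M$, and hence none on $\mathcal P$.
\end{enumerate}
\end{cor}

\begin{proof}
Here $c=0$, and (\ref{jacn}) reads $\beta\,(2f_2\,\partial\alpha/\partial f_2-\alpha)=0$. For polynomials this forces $\alpha=0$ or $\beta=0$. The pair $\alpha=|\gamma|$, $\beta=1$ is a solution, and the resulting identities extend from $M$ to $\{\gamma\neq0\}$ by analyticity. On $\mathcal P$ we must have $\beta=0$. Then every invariant bivector is vertical, whereas $X$ is not.
\end{proof}

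\section{Tensor invariants of arbitrary type}

Let $\kappa=0$. Off $\Sigma$ the tangent bundle is the direct sum of the vertical subbundle and the plane field spanned by $X$ and $Z$. Both summands are invariant. Let $g$ be the Euclidean metric on the first summand, extended by zero on the second, and put
\[
g^{-1}=\sum_i\frac{\partial}{\partial\gamma_i}\otimes\frac{\partial}{\partial\gamma_i}\,,\qquad
\mathcal E_\gamma=\frac{\partial}{\partial\gamma_1}\wedge\frac{\partial}{\partial\gamma_2}\wedge\frac{\partial}{\partial\gamma_3}\,,\qquad
\nu=\frac{du\wedge dv}{vr^2}\,.
\]
These tensors are invariant, and $\nu(X,Z)=1$.

\begin{theorem}\label{t4}
Let $T$ be an invariant tensor field of any type. Suppose that $T$ is rational, or that $D^mT$ is of class $C^\infty$ on $M$ for some $m\geq0$. In the non-resonant case, on an open dense set, $T$ is a linear combination of tensors obtained from
\[
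X\,,\quad P_3\,,\quad \nu\,,\quad Y\,,\quad g\,,\quad g^{-1}\,,\quad \mathcal E_\gamma
\]
by products, contractions and permutations of indices, with coefficients depending on $f_1$ and $f_2$. In the resonant case one adds $N$ to this list and $F$ to the arguments of the coefficients.
\end{theorem}

\begin{proof}
Assume first that $D^mT$ is smooth. The splitting of the tangent bundle divides $T$ into invariant blocks. Up to the order of indices, each block has the form $\sum_jE_j\otimes S_j$. Here the $S_j$ are vertical, and the $E_j$ are the tensor monomials in $X$, $Z$ and the dual forms. By (\ref{X}), each $S_j$ becomes smooth after multiplication by a power of $v$.

Since $\Lie_XX=0$ and $\Lie_XZ=-X$, the derivative $\Lie_X$ acts on the real span of the $E_j$ as a nilpotent operator $\mathcal N$. Invariance gives
\[
\sum_jE_j\otimes\Lie_X^nS_j=(-1)^n\sum_j\mathcal N^nE_j\otimes S_j\,,
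\]
which is zero for large $n$. So $\varphi_t^*S_j$ is a polynomial in $t$, and by Lemma \ref{l1} the tensor $S_j$ is continuous on $M$. Trajectories have compact closure in $M$, so this polynomial is bounded and hence constant. Thus each $S_j$ is invariant and $\sum_j\mathcal NE_j\otimes S_j=0$. We may therefore rewrite the block with all $E_j$ in $\ker\mathcal N$.

This kernel consists of the tensors on a plane that are fixed by the stabilizer of the vector $X$ in $SL(2,\mathbb R)$. By classical invariant theory \cite{weyl}, they are generated by $X$, $X\wedge Z$ and $\nu$. In the non-resonant case Lemma \ref{l2} shows that the value of $S_j$ at $\gamma$ is fixed by the stabilizer of $\gamma$ in $SO(3)$. Such tensors are generated by $\gamma$, the metric and the volume element \cite{weyl}, and $SO(3)$-invariance lets us choose coefficients depending only on $f_1,f_2$. In the resonant case we expand $S_j$ in the frame (\ref{frame}), where $R_p$ is a contraction of $Y$, $N$, $g$ and $\mathcal E_\gamma$.

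Now let $T$ be rational, with least common denominator $v^mq$, where $v$ does not divide $q$. Equation (\ref{inv}) implies that the denominator divides its derivative along $X$. Since $X(v)=-uv$, we get $X(q)=\chi q$ with a polynomial $\chi$. The field $X$ preserves degrees in $\gamma$ and raises degrees in $\omega$ by one, so $\chi=\chi_1u+\chi_2v$ with constants $\chi_1,\chi_2$. On $v=0$ the motion is periodic and $q\not\equiv0$, whence $\chi_1=0$.

As $\dot\theta=v$, the function $e^{-\chi_2\theta}\max_{|\gamma|\leq1}|q|$ is constant on each arc. By continuity it is independent of $\theta\in\mathbb R$. The maximum is periodic in $\theta$ and not identically zero, so $\chi_2=0$. Therefore $q$ is a first integral, and by Lemma \ref{l2} it is a function of the known ones. It remains to apply the first part of the proof to $qT$.
\end{proof}

\section{Conclusion}

For the classical Suslov problem we have solved the invariance equation for bivectors of class $C^1$, and for smooth or rational tensors of every type. Outside the resonances, the cubic bivectors of \cite{ts25} together with $P_1$ generate all invariant bivectors, and the Poisson ones are the solutions of (\ref{jacn}). At the resonances the classification takes the form (\ref{T}), (\ref{frame}), (\ref{jac}), and contains new polynomial brackets of rank four.

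We have not considered changes of time or external potentials. For the gyrostat, the classification does not cover resonant inertia tensors or the low energies $r\leq|\ell|$, where the two limit rotations merge and disappear. These cases are left open here.

\end{document}
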